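\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}

\newcommand{\GK}{\mathbb K}
\newcommand{\cs}{\mathbb C}
\newcommand{\Sn}{\mathfrak S}
\newcommand{\fm}{\mathfrak m}
\newcommand{\cT}{\mathcal T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\opa}{\mathsf a}
\newcommand{\opw}{\mathsf w}
\newcommand{\stu}{\mathsf u}
\newcommand{\std}{\mathsf d}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Alt}{Alt}

\begin{document}

\title[Longest chains in labelled Tamari intervals]
{Longest chains in labelled Tamari intervals:\\
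a limit law, and a disproof of conjectures of Bergeron and Pr\'eville-Ratelle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bousquet-M\'elou, Chapuy and Pr\'eville-Ratelle proved that the $m$-Tamari
lattice of size $n$ has $(m+1)^n(mn+1)^{n-2}$ labelled intervals. They left
unsolved a $q$-analogue of their functional equation, in which $q$ records the
length of the longest chain of the interval. We solve it to all orders around
$q=1$, with a closed form at first order. We deduce that the longest chain of a
random labelled interval, divided by $\sqrt{m(m+1)}\,n^{5/4}$, has a limit law
that does not depend on $m$, and we determine all its moments.

This statistic was conjectured to describe the grading of the trivariate
diagonal coinvariant spaces. Our result shows that the conjecture is false for
every $m\ge1$ and all large $n$. We also prove that the conjectured total
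dimension is too small for all $n\ge40$, once $m$ exceeds an absolute constant.
The total dimension for $m=1$ is not settled here.
\end{abstract}

\maketitle

\section{Introduction and main results}

Fix $m\ge1$. A path issued from the origin, with $n$ north and $mn$ east unit
steps, is an \emph{$m$-ballot path} of size $n$ if it stays weakly above the
line $\{x=my\}$. Take in such a path an east step followed by a north step, and
move it to the end of the shortest non-empty $m$-ballot factor that follows it.
These moves are the covering relations of the \emph{$m$-Tamari lattice}
$\cT_n^{(m)}$~\cite{BPR,BFP}. An \emph{ascent} is a maximal run of north steps.
An interval $[P,Q]$ is \emph{labelled} if the north steps of $Q$ are numbered
$1,\dots,n$, increasingly along each ascent. Bousquet-M\'elou, Chapuy and
Pr\'eville-Ratelle~\cite{BCP1} proved that there are
\begin{equation}\label{number}
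(m+1)^n(mn+1)^{n-2}
\end{equation}
labelled intervals, and then computed the character of the symmetric group
$\Sn_n$ on them~\cite{BCP2}.

The motivation comes from algebra. Let $\Sn_n$ act diagonally on complex
polynomials in three sets $X,Y,Z$ of $n$ variables. Let $\cI$ be the ring of
invariants, $\cI_+$ the set of invariants without constant term, and $\cA$ the
ideal generated by the alternants. Set
$$\DR_{3,n}^{(m)}=\cA^{m-1}/\cI_+\cA^{m-1}.$$
The \emph{distance} $d(P,Q)$ is the largest number of covering steps in a chain
from $P$ to $Q$. Bergeron and Pr\'eville-Ratelle conjectured the following
(see~\cite[Conj.~1]{BPR} and~\cite[Sec.~5]{BCP1}).
\begin{itemize}
\item[(A)] The dimension of $\DR_{3,n}^{(m)}$ is~\eqref{number}. For $m=1$ this
goes back to Haiman~\cite{Haiman}.
\item[(B)] The dimension of its component of degree $k$ in $X$ is the number of
labelled intervals of distance $k$.
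\end{itemize}

The purpose of this paper is to add the distance to the enumeration
of~\cite{BCP1,BCP2}. Let $p_1,p_2,\dots$ be indeterminates, and write
$H(s)=\sum_k h_ks^k=\exp(\sum_k p_ks^k/k)$. Let $c(P)$ be the number of
\emph{contacts} of $P$, that is, of its vertices on $\{x=my\}$. Define
$$
F_q(x)=\sum_{n\ge0}t^n\sum_{[P,Q]\subset\cT_n^{(m)}}x^{c(P)}q^{d(P,Q)}
\prod_{\text{ascents of }Q}h_{\text{length of the ascent}} .
$$
This is the Frobenius series of labelled intervals~\cite{BCP2}, refined by
contacts and distance. In the \emph{labelled case} $H(s)=e^s$, it is their
exponential generating function. Set
$$
v=\frac{(1+u)^{m+1}}{u^m},\qquad L=[u^0]\log H(zv),\qquad K(u)=[u^>]\log H(zv),
$$
so that $L=(m+1)z$ and $K(u)=zu$ in the labelled case. The main theorem
of~\cite{BCP2}, which contains that of~\cite{BCP1}, states that
\begin{equation}\label{known}
F_1(x)=\frac{1+u}{u}\,e^{K(u)+L}(x-1)
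\qquad\text{when}\qquad t=ze^{-mL},\quad x=(1+u)e^{-mK(u)}.
\end{equation}
We compute every term of the expansion of $F_q$ around $q=1$ by iterated
extractions of non-negative parts (Proposition~\ref{prop:all}). The term that
follows~\eqref{known} has a closed form.

\begin{Theorem}\label{thm:exact}
Let $u_0=u,u_1,\dots,u_m$ be the roots of $(1+U)^{m+1}=vU^m$, and let
$$
B(u,s)=\frac{u(1+s)e^{K(s)}-s(1+u)e^{K(u)}}{u-s},\qquad
S=\sum_{0\le i<j\le m}\log B(u_i,u_j).
$$
After the change of variables~\eqref{known}, and with $x'=\partial x/\partial u$,
$$
\frac{\partial\log F_q(x)}{\partial q}\Big|_{q=1}
=\frac{x}{x'}\,\frac{\partial}{\partial u}
\left(\log\frac{x-1}{u\sqrt{x'}}-[u^>]S\right).
$$
In particular, $\partial_qF_q(1)|_{q=1}=-e^L\,[u^1]S$.
\end{Theorem}

For instance, in the labelled case with $m=1$, the last series is
$$e^{2z}\big(z^2/2+2z^3/3+\cdots\big)=t^2/2!+22\,t^3/3!+\cdots,$$
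and the distances of the $32$ labelled intervals of size $3$ do add up to $22$.

The higher terms yield our main result. Define rational functions $y_k(\xi)$ and
numbers $e_k$ by $y_0=\xi(1-\xi^2)$ and, for $k\ge1$,
\begin{equation}\label{riccati}
\rho_k=\sum_{l=1}^{k-1}y_ly_{k-l}-\frac{y_{k-1}'}{\xi},\qquad
e_k=\rho_k(-1),\qquad y_k=\frac{e_k-\rho_k}{2y_0}.
\end{equation}
The only finite poles of $y_k$ are $0$ and $1$. One finds
$y_1=\frac1{2\xi^2}+\frac1{\xi(\xi-1)}$, and $e_1=-2$, $e_2=11/4$, $e_3=465/32$.

\begin{Theorem}\label{thm:law}
Fix $m\ge1$, and let $d_n$ be the distance of a uniform random labelled interval
of $\cT_n^{(m)}$. Then
$$\frac{2^{5/4}\,3^{3/2}}{\sqrt{m(m+1)}}\ \frac{d_n}{n^{5/4}}$$
converges, in distribution and with all moments, to the unique law whose $k$th
moment is
$$\frac{18\sqrt\pi\;k!\,e_k}{\Gamma\big((5k-6)/4\big)}\qquad(k\ge1).$$
In particular,
$$\mathbb E(d_n)\sim\frac{\sqrt{3\pi\,m(m+1)}}{2^{5/4}\,\Gamma(3/4)}\;n^{5/4}.$$
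\end{Theorem}

The exponent $5/4$ is too small for a degree in three sets of variables.

\begin{Theorem}\label{thm:graded}
The average degree in $X$ of a multihomogeneous basis of $\DR_{3,n}^{(m)}$ is at
least $(n/e)^{4/3}-n$. Hence, for every $m\ge1$, Conjecture~{\rm(B)} is false for
all sufficiently large $n$.
\end{Theorem}

A separate argument shows that (A) fails too when $m$ is large.

\begin{Theorem}\label{thm:dim}
If $k\ge3$ and $n\ge2\binom{k+3}3$, then
$$\dim\DR_{3,n}^{(m)}\ge\binom{m+\delta}{\delta}\qquad\text{with}\qquad
\delta=2n+\frac{(k+1)(k+2)(k-3)}3 .$$
There exists $m_0$ such that, for all $m\ge m_0$ and $n\ge40$, this dimension is
at least $2^n$ times the number~\eqref{number}.
\end{Theorem}

Let us situate these results. The equation for $F_q$ is stated, in the labelled
case, in~\cite[Sec.~5]{BCP1}. Our elimination of unknown series, by summing over
the $u_i$'s and using Lagrange interpolation, is adapted from that paper. The
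closest asymptotic result is due to Duchi and Henriet~\cite{DH}: for
\emph{unlabelled} intervals and $m=1$, the \emph{mean} distance has order
$n^{5/4}$. Schaeffer~\cite{Schaeffer} showed that this exponent is typical of
polynomial catalytic equations of order one, whereas the labelled equation has
unbounded order. Other scaling results appear in~\cite{Chapuy,CC}, and the
distance is studied from a structural viewpoint in~\cite{stable}. On the
algebraic side, a recent preprint of Ercan~\cite{Ercan} gives counterexamples to
conjectures of Haiman in three or more sets of variables, and also compares
counts of polynomials of low degree with $n!$. We know it only through excerpts,
in which Tamari intervals do not occur. We therefore claim no priority for the
purely algebraic estimates of Section~\ref{sec:alg}, including
Theorem~\ref{thm:dim}.

\medskip
The paper is organized as follows. Section~\ref{sec:eq} establishes the
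functional equation and puts it in operator form. Section~\ref{sec:sol} solves
it around $q=1$ and proves Theorem~\ref{thm:exact}. Section~\ref{sec:law} proves
Theorem~\ref{thm:law}, and Section~\ref{sec:alg} the last two theorems.

\medskip
Finally, some notation. We write $\GK=\mathbb Q[p_1,p_2,\dots]$. The symbols
$[u^>]$ and $[u^\ge]$ extract the terms with a positive, respectively
non-negative, exponent of $u$; on series in $z$ they act coefficientwise. A
prime on a function of $u$ stands for $\partial_u$, and $\theta=x\partial_x$.

\section{A functional equation}\label{sec:eq}

\subsection{Longest chains and the recursive decomposition}
Replace each north step by a \emph{block} of $m$ up steps $\stu$, and each east
step by a down step $\std$. We use two facts from~\cite{BFP}, in the form given
in~\cite[Sec.~2.1]{BCP1}. First, this identifies $\cT_n^{(m)}$ with the set of
Dyck paths that are at least $(\stu^m\std^m)^n$ in $\cT^{(1)}_{mn}$. In
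particular, distances are preserved. Second, the intervals of positive size of
the lattices $\cT^{(1)}$ are obtained, each exactly once, as
\begin{equation}\label{dec}
P=\stu P^\ell\std P^rP_2,\qquad Q=\stu Q_1\std Q_2 .
\end{equation}
Here $[P_1,Q_1]$ and $[P_2,Q_2]$ are intervals, and $P_1=P^\ell P^r$ is cut at
one of its contacts.

\begin{Lemma}\label{lem:dist}
In~\eqref{dec}, $d(P,Q)=d(P_1,Q_1)+d(P_2,Q_2)+c(P^r)-1$.
\end{Lemma}

\begin{proof}
Fix $Q$, and denote the right-hand side by $\pi(P)$. Moving the displayed step
$\std$ across $P^r$ takes $c(P^r)-1$ covering steps and leads to
$\stu P_1\std P_2$. One can then follow longest chains of the two smaller
intervals. Thus $d(P,Q)\ge\pi(P)$.

As $\pi(Q)=0$, it remains to check that $\pi$ decreases strictly along a
covering step $P\to\tilde P\le Q$. The down step that moves is not the last step
of $\stu P^\ell\std P^r$, because $\tilde P$ also has the form~\eqref{dec}. If it
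is the displayed step $\std$, then $P_1$ and $P_2$ are unchanged and $c(P^r)$
drops by one. Otherwise the move takes place inside $P^\ell$, $P^r$ or $P_2$. It
is then a covering step for $P_1$ or for $P_2$, and $c(P^r)$ does not increase.
\end{proof}

\begin{Proposition}\label{prop:eq}
Define the operators
$$\Lambda G(x)=F_q(x)\,\frac{G(qx)-G(1)}{qx-1},\qquad\Omega=tx\Lambda^m.$$
Then $F_q=\sum_{k\ge0}h_k\Omega^k(x)$.
\end{Proposition}

\begin{proof}
We follow the proof given in~\cite[Sec.~3]{BCP2} for $q=1$. An $m$-Tamari
interval whose upper path starts with exactly $k$ blocks is built from the empty
interval by $k$ groups of $m$ applications of~\eqref{dec}. Each time,
$[P_1,Q_1]$ is the current interval and $[P_2,Q_2]$ is an arbitrary $m$-Tamari
interval. As the blocks of $P$ must not be broken, $P^\ell$ may be empty only in
the first application of a group.

Let $x$ count the contacts at which one may cut. If there are $i$ of them, then
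$c(P^r)-1$ takes each of the values $0,\dots,i-1$ once, and $P$ has
$c(P^r)-1+c(P_2)$ non-initial contacts. By Lemma~\ref{lem:dist}, one application
thus maps $x^i$ to $F_q(x)\sum_{r<i}(qx)^r=\Lambda(x^i)$. At the end of each
group, a factor $tx$ accounts for the new block and the initial contact. The
first ascent contributes $h_k$.
\end{proof}

\subsection{An operator form of the equation}
Set $q=e^\eps$, and work in the ring $\GK[x,1/x,1/(x-1)][[t,\eps]]$. The series
$F_q$ is invertible there, and $\sigma=e^{\eps\theta}$ is the substitution
$x\mapsto qx$. Consider the invertible operators
$$\opa=(x-1)\,\sigma^{-1}F_q^{-1},\qquad\opw=x\,\opa^{-m}.$$
Note that $\opa^{-1}x=qx\,\opa^{-1}$ as operators.

\begin{Proposition}\label{prop:op}
Let $C_{-1}=1$ and $C_m(W)=WH(tW)$. There exist series $C_0,\dots,C_{m-1}$ in
$W\GK[W][[t,\eps]]$ such that
\begin{equation}\label{op}
\sum_{j=-1}^mC_j(\opw)\,\opa^j(1)=0 .
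\end{equation}
\end{Proposition}

\begin{proof}
We have $\Lambda G=\opa^{-1}(G-G(1))$. Iterating gives
$$\Omega G=t\opw\Big(G-\sum_{j=0}^{m-1}(\Lambda^jG)|_{x=1}\;\opa^j(1)\Big).$$
Moreover, $x=\opw\opa^m(1)$. By induction, $\Omega^k(x)-t^k\opw^{k+1}\opa^m(1)$
is a finite linear combination of the $\opw^i\opa^j(1)$, for $i\ge1$ and
$0\le j<m$, with coefficients in $t^k\GK[[t,\eps]]$. On the other hand,
$$F_q=\Lambda(x)=\opa^{-1}(x-1)=q\,\opw\opa^{m-1}(1)-\opa^{-1}(1).$$
It remains to insert these expressions in Proposition~\ref{prop:eq}.
\end{proof}

\section{Solution of the functional equation around $q=1$}\label{sec:sol}

\subsection{Principle of the solution}
We expand~\eqref{op} in $\eps$. At each order this gives a linear equation with
$m$ auxiliary unknowns, which we eliminate by summing over the $u_i$'s.

At $\eps=0$, the operators $\opa$ and $\opw$ are, by~\eqref{known}, the
multiplications by
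$$a=\frac{x-1}{F_1}=\frac u{1+u}\,e^{-K(u)-L},\qquad w=xa^{-m}=e^{mL}v.$$
Write $\lambda=x'/x$, so that $\theta=\lambda^{-1}\partial_u$. Let
$\alpha=\theta a/a$ and $\beta=\theta w/w=1-m\alpha$. Our unknown is
\begin{equation}\label{psi}
\psi=\sum_{k\ge1}\eps^k\psi_k=\log\frac{q\,F_q(x/q)}{F_1(x)}.
\end{equation}
A non-empty path has at least two contacts, so $\psi_k\in x\GK[x][[t]]$.

We have $\opa=ae^{\eps-\psi}\sigma^{-1}$, whence
$\opa^{N+1}(1)=\opa^N(1)\cdot\sigma^{-N}(ae^{\eps-\psi})$ for $N\in\mathbb Z$. Also,
$\opw^i=q^{m\binom i2}x^i\opa^{-mi}$. Therefore
$\opw^i\opa^j(1)=w^ia^jE(i,j-mi)$, where
\begin{equation}\label{E}
E(i,N)=\exp\Big(\eps m\binom i2+N(\eps-\psi)
+\sum_{r\ge1}(-\eps)^rs_r(N)\,\theta^{r-1}(\alpha-\theta\psi)\Big).
\end{equation}
Here $s_r$ is the polynomial such that $s_r(0)=0$ and
$s_r(N+1)-s_r(N)=N^r/r!$. Let
$$\Phi(W,A)=\sum_jC_j(W)A^j=\sum_{k\ge0}\eps^k\Phi_k(W,A).$$
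For $k\ge1$, $\Phi_k$ is a polynomial in $A$ of degree less than $m$. Set
$D_1=W\partial_W$, $D_2=A\partial_A$ and $D=D_2-mD_1$. Unless arguments are
shown, $\Phi_k$ and its derivatives are evaluated at $(w,a)$. Then~\eqref{op}
reads $E(D_1,D)\Phi=0$. This gives $\Phi_0=0$ and, for $k\ge1$,
\begin{equation}\label{order}
\Phi_k+Y\psi_k+R_k=0,\qquad\text{with }Y=-D\Phi_0 .
\end{equation}
The remainder $R_k$ gathers all other terms of $[\eps^k]E(D_1,D)\Phi$. It
involves $\psi_l$ and $\Phi_l$ only for $l<k$.

\subsection{Reconstruction at every order}
From $\prod_i(U-u_i)=(1+U)^{m+1}-vU^m$, we see that symmetric polynomials in
$u_0,\dots,u_m$ are polynomials in $v$, and that
\begin{equation}\label{roots}
\prod_{i=0}^mu_i=(-1)^{m+1},\qquad\prod_{j=1}^m(u-u_j)=u^mv'.
\end{equation}
Symmetric polynomials in $u_1,\dots,u_m$ are polynomials in
$1/u$~\cite[Sec.~4.2]{BCP1}. Define
$$\Tr f=\sum_{i=0}^mf(u_i)\,\frac{v'(u)}{v'(u_i)},\qquad\Pi f=[u^\ge]\Tr f .$$
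Then $\Tr(f')=\partial_u\sum_if(u_i)$. It follows that $\Tr(1/u)=0$, and that
$\Pi f=f$ when $f$ is a polynomial.

The series $a_i=a(u_i)$ are distinct, and are roots of $\Phi_0(w,A)$. Hence
\begin{equation}\label{factor}
\Phi_0(w,A)=\frac{C_m(w)}A\prod_{i=0}^m(A-a_i)
=\frac1A\prod_{i=0}^m\Big(1-\frac A{a_i}\Big).
\end{equation}
On functions of $(w,a)$, the derivation $\theta$ acts as $D_1+\alpha D$. Applied
to $\Phi_0=0$, this gives $D_1\Phi_0=\alpha Y$ and $D_2\Phi_0=-\beta Y$. Now
$1/a-1/a_j=e^L(u_j-u)B(u,u_j)/(uu_j)$, so that by~\eqref{roots}
and~\eqref{factor},
$$D_2\Phi_0=-a^{m-1}\prod_{j=1}^m\Big(\frac1a-\frac1{a_j}\Big)
=\frac{ux}a\,\frac{v'}v\prod_{j=1}^mB(u,u_j).$$
As $\beta\lambda=v'/v$, we obtain
\begin{equation}\label{Z}
Z:=\frac Y\lambda=-\frac v{v'}\,D_2\Phi_0=-\frac{ux}a\prod_{j=1}^mB(u,u_j).
\end{equation}
Thus $Z$ is $(1+u)^2$ times a unit of $\GK[u,1/u][[z]]$. We also have
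$D_2\Phi_0(w,a_i)=C_m(w)\prod_{j\ne i}(a_i-a_j)$, and Lagrange interpolation gives
\begin{equation}\label{lagrange}
\Tr\frac{a^j}Z=0\quad(0\le j<m),\qquad\Tr\frac{a^m}Z=-\frac{v'}{v\,C_m(w)}.
\end{equation}

\begin{Proposition}\label{prop:all}
Let $f_k=\lambda\psi_k$ and $g_k=R_k/Z$. For $k\ge1$, the series $g_k$ belongs
to $\GK[u,1/u][[z]]$, and
\begin{align}
f_k&=-\Pi g_k,\label{rec1}\\
\Phi_k(w,A)&=v\,C_m(w)\sum_{i=0}^m\frac{(f_k+g_k)(u_i)}{v'(u_i)}
\prod_{j\ne i}(A-a_j).\label{rec2}
\end{align}
Starting from~\eqref{factor}, these formulas determine all $\psi_k$, and hence
$F_q$.
\end{Proposition}

\begin{proof}
The series $f_k$ has polynomial coefficients in $u$, and~\eqref{order} reads
$f_k+g_k=-\Phi_k/Z$. For $0\le j<m$, the product $wa^j$ is a multiple of
$(1+u)^2$, which gives the first claim. By~\eqref{lagrange},
$\Tr(f_k+g_k)=0$, and~\eqref{rec1} follows. Finally,~\eqref{rec2} is the
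interpolation formula at $a_0,\dots,a_m$.
\end{proof}

\subsection{The first order}
\begin{proof}[Proof of Theorem~{\rm\ref{thm:exact}}]
By~\eqref{E}, $R_1=\big(m\binom{D_1}2+D-\alpha\binom D2\big)\Phi_0$. Using
$D_1\Phi_0=\alpha Y$ and $\theta Y=-D_1D\Phi_0-\alpha D^2\Phi_0$, we rewrite this as
$$R_1=\tfrac12\theta Y+\tfrac12D_1D_2\Phi_0-\big(1+\tfrac{m+1}2\alpha\big)Y.$$
The series $D_1D_2\Phi_0$ has no term in $a^{-1}$. By~\eqref{lagrange}, and since
$C_m(w)\prod_ia_i=(-1)^{m+1}$,
$$\Tr\frac{D_1D_2\Phi_0}Z=-m\,\partial_u\log C_m(w)=m\Tr\frac{a'}a .$$
With~\eqref{Z} and $\Tr(1/u)=0$, this gives
$$\Tr g_1=\Tr\Big(\frac{Y'}{2Y}-\frac{x'}x-\frac{a'}{2a}\Big)
=\Tr\Big(\partial_u\log\frac{u\sqrt{x'}}{xa}\Big)+S'.$$
The logarithm has polynomial coefficients in $u$, so that~\eqref{rec1} yields
\begin{equation}\label{f1}
f_1=\partial_u\Big(\log\frac{xa}{u\sqrt{x'}}-[u^>]S\Big).
\end{equation}
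By~\eqref{psi}, $\partial_q\log F_q|_{q=1}=\psi_1+\theta\log(F_1/x)$. As
$aF_1=x-1$, the first formula of the theorem follows. For the second one,
observe that $\log\frac{x-1}{u\sqrt{x'}}$ has no linear term in $u$, and that
$F_1(1)=e^Lx'(0)$.
\end{proof}

\section{The limit law}\label{sec:law}
We now restrict to the labelled case. With $M=m(m+1)$,
$$t=ze^{-Mz},\qquad x=(1+u)e^{-mzu},\qquad\lambda=\frac1{1+u}-mz .$$
The critical value of $z$ is $z_c=1/M$. We continue the series of
Proposition~\ref{prop:all} up to this point, find their singular behaviour by
induction on $k$, and conclude with the method of moments.

\subsection{Analytic continuation}
The finite critical values of the map $v$ are $0=v(-1)$ and $v_c=v(m)$. Let
$\cK=v^{-1}([0,v_c])$. Outside $\cK$, this map is a covering of the complement
of $[0,v_c]$ in the sphere, branched at most over $\infty$. The complement of
$\cK$ thus has two components, $\cO_0\supset[0,m)$ and
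$\cO_\infty\supset(m,\infty]$.

\begin{Lemma}\label{lem:nonzero}
The set $\cK\cup\cO_0$ lies in the disc $|u|\le m$. Let $|z|\le z_c$ and
$|u|,|s|\le m$. Then $x'(u)=0$ only if $(z,u)=(z_c,m)$, and $B(u,s)=0$ only if
$(z,u,s)=(z_c,m,m)$.
\end{Lemma}

\begin{proof}
The real points of $\cK$ lie in $[-1,0)\cup\{m\}$. If $u\in\cK$ has a positive
imaginary part, let $\varphi=\arg u-\arg(1+u)$. Since $v>0$, we have
$\arg(1+u)\equiv m\varphi$ modulo $2\pi$. The law of sines in the triangle
$(-1,0,u)$ gives $|u|=\sin(m\varphi)/\sin\varphi\le m$. Hence
$\{|u|>m\}\subset\cO_\infty$.

The claim on $x'=(1-mz(1+u))e^{-mzu}$ is clear. Let $\zeta=z(u-s)/2$. Then
$|\zeta|\le1/2$ and
$$B(u,s)=e^{z(u+s)/2}\,\frac{\sinh\zeta}\zeta
\Big[\zeta\coth\zeta-z\Big(us+\frac{u+s}2\Big)\Big].$$
We have $|\zeta\coth\zeta-1|\le1-|\zeta|\cot|\zeta|\le|\zeta|^2/2$. The
parallelogram law gives $|u+s|/2\le m-|u-s|^2/(8m)$. The real part of the bracket
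is therefore at least
$$1-M|z|+\frac{|z|\,|u-s|^2}8\Big(\frac1m-|z|\Big).$$
If the bracket vanishes, then $|z|=z_c$ and $u=s$. In this case $zu(1+u)=1$,
which forces $u=m$ and $z=z_c$.
\end{proof}

Below, $\cN$ denotes the set of points within some small distance of $[0,v_c]$,
and $\cU=v^{-1}(\cN)$. The set $\cU\cup\cO_0$ is bounded by a Jordan curve
$\mathcal C\subset\cO_\infty$. For $g$ holomorphic near $\cK$, and $\cN$ thin
enough, define
\begin{equation}\label{cauchy}
\Pi g(u)=\frac1{2\pi i}\oint_{\mathcal C}\frac{(\Tr g)(s)}{s-u}\,ds .
\end{equation}
This does not depend on $\cN$, and agrees with the former definition on Laurent
polynomials. By Runge's theorem, $\Pi g=g$ if $g$ is holomorphic near
$\cK\cup\cO_0$.

\begin{Lemma}\label{lem:cont}
Let $\mathbb D=\{|z|\le z_c\}\setminus\{z_c\}$. Each $f_k$ continues analytically
to a neighbourhood of $\mathbb D\times(\cK\cup\cO_0)$. The coefficients of
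$\Phi_k(w,A)$ in $A$, seen as functions of $(z,v)$, continue analytically to a
neighbourhood of $\mathbb D\times[0,v_c]$.
\end{Lemma}

\begin{proof}
The coefficients of $\Phi_0$ are symmetric in the $u_i$'s by~\eqref{factor}, and
have no pole at $v=0$ by Proposition~\ref{prop:op}. Hence they are entire.

Assume the lemma for $l<k$. By Lemma~\ref{lem:nonzero}, $1/\lambda$ and $\alpha$
are analytic on $\mathbb D\times\cK$. So are the derivatives of $\Phi_l$
evaluated at $(w,a)$, because $C_j(0)=0$ for $j\ge0$ compensates the pole of
$a^j$ at $u=-1$. Thus $R_k$ is analytic there. By~\eqref{Z} and
Lemma~\ref{lem:nonzero}, the only zero of $Z$ is the double zero $u=-1$. By
Proposition~\ref{prop:all}, $R_k$ vanishes to order two at this point. Hence
$g_k$ is analytic on $\mathbb D\times\cK$, and~\eqref{rec1} with~\eqref{cauchy}
continues $f_k$.

Finally,~\eqref{rec2} is symmetric in the $u_i$'s, hence analytic for
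$v\ne0,v_c$. Its terms tend to $0$ as $v\to0$, and are $O(|v-v_c|^{-1/2})$ as
$v\to v_c$. Both singularities are removable.
\end{proof}

\subsection{The critical point}
Let $\tau=1-Mz$ tend to $0$ in the sector $|\arg\tau|\le\pi/3$, so that
$|z|<z_c$. Set
$$\eta=\sqrt{3M\tau},\qquad\gamma=\frac{3M^3}{\eta^5},\qquad b=\frac{m+1}{3mM^2}.$$
An estimate holds \emph{near} if it holds uniformly for $u=m+\eta\xi$, with
$\xi$ in any compact subset of $\cs\setminus\{0,1\}$. It holds \emph{far} if it
holds uniformly outside any fixed disc centred at $m$. Since
$b\eta^5\gamma=(m+1)^2$ and $v'/v=(u-m)/(u(1+u))$, we have the near estimates
\begin{equation}\label{near1}
\lambda\sim-\frac\xi{b\eta^4\gamma},\qquad
\theta\sim-\frac{b\eta^3\gamma}\xi\,\partial_\xi,\qquad
\beta\to-\frac{m+1}m,\qquad\alpha=O(1).
\end{equation}
The zero of $\lambda$ is $u_*=1/(mz)-1=m+O(\eta^2)$, and it lies in $\cO_\infty$.

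\begin{Lemma}\label{lem:local}
There exist a fixed $\cN$, and a function $v_*(z)$ analytic at $z_c$, such that
$\prod_{i<j}B(u_i,u_j)/(v-v_*)$ is analytic and non-zero for $v\in\cN$ and $z$
close to $z_c$. The zeros of $Z/(1+u)^2$ in $\cU$ are two simple zeros
$u_\pm=m\pm\eta+O(\eta^2)$. They satisfy
$$u_-\in\cO_0,\qquad u_+\in\cO_\infty,\qquad v(u_\pm)=v_*,\qquad a(u_-)=a(u_+).$$
Moreover, for some constant $\kappa\ne0$, we have the near estimates
\begin{equation}\label{near2}
\tfrac12D^2\Phi_0\to\kappa,\qquad Y=2\kappa b\eta^3\big(y_0(\xi)+o(1)\big).
\end{equation}
\end{Lemma}

\begin{proof}
For $u$ close to $m$, exactly one other root is close to $m$, say
$u_1=2m-u+O((u-m)^2)$. By Lemma~\ref{lem:nonzero} and compactness, only the
factor $B$ attached to this pair of roots can vanish. One checks that
\begin{equation}\label{loga}
\frac{a'}a+\frac{2m+1}M\,\frac{v'}v=\frac1M\Big(\tau-\frac{(u-m)^2}{u(1+u)}\Big).
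\end{equation}
Integrate from $u_1$ to $u$, and use $\log(v/v_c)\sim(u-m)^2/(2M)$. This gives
\begin{equation}\label{delta}
\frac{\log(a/a_1)}{u-u_1}
=\frac1M\Big(\tau-\frac23\log\frac v{v_c}+O\big((v-v_c)^2\big)\Big).
\end{equation}
This function is symmetric in $u$ and $u_1$, hence analytic in $(z,v)$. It
differs from $B(u,u_1)$ by a non-vanishing factor. The implicit function theorem
provides its zero $v_*$, with $\log(v_*/v_c)\sim3\tau/2$, and $u_\pm$ are the two
preimages of $v_*$ close to $m$. Their location is clear for $\tau>0$. It persists
throughout the sector, since $v_*$ avoids $[0,v_c]$ there.

By~\eqref{factor} and Lemma~\ref{lem:nonzero}, we have around the point
$(z,v,A)=(z_c,v_c,a(m))$
$$\Phi_0(w,A)=\chi\cdot\Big(\log^2\frac A{\sqrt{aa_1}}-\frac14\log^2\frac a{a_1}\Big),$$
where $\chi$ is analytic and takes a value $\chi_c\ne0$ at this point. When
$\tau=0$, the second square is $O((v-v_c)^3)$, while by~\eqref{loga},
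$$\log\sqrt{aa_1}=\text{const}-\tfrac{2m+1}M\log v+O\big((v-v_c)^2\big).$$
Hence $\frac12D^2\Phi_0$ tends to
$\kappa=\chi_c\big(1-m\frac{2m+1}M\big)^2=\chi_c\,m^2/(m+1)^2$. Finally,~\eqref{delta}
gives $\log(a/a_1)=\frac{2\eta^3}{3M^2}(y_0+o(1))$, and
$Y=-D_2\Phi_0/\beta=-\chi\log(a/a_1)/\beta$.
\end{proof}

\begin{Proposition}\label{prop:sing}
Let $\nu_1=0$, and $\nu_k=6-5k$ for $k\ge2$. For each $k\ge1$ there is a fixed
$\cN$ such that the following holds as $\tau\to0$.
\begin{itemize}
\item[(i)] The coefficients of $\Phi_k(w,A)$ are holomorphic and
$O(\eta^{\nu_k})$ on $\cN$. The function $\psi_k$ is meromorphic on
$\cU\cup\cO_0$, has no pole other than $u_*$ and $u_+$, and is
$O(\eta^{\nu_k})$ far.
\item[(ii)] $\psi_k=b\eta^3\gamma^k\big(y_k(\xi)+o(1)\big)$ near.
\item[(iii)] $f_k(0)=\dfrac{\eta\gamma^{k-1}}{2m^2}\big(e_k+o(1)\big)$, up to an
additive constant when $k=1$.
\end{itemize}
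\end{Proposition}

\begin{proof}
We argue by induction on $k$, and shrink $\cN$ whenever we use Cauchy estimates.

\smallskip\noindent\emph{Poles.}
By (i) for $l<k$ and Lemma~\ref{lem:local}, $g_k$ is meromorphic on $\cU$. Its
only possible poles are $u_*$, $u_+$ and $u_-$, and the last one is at most
simple. Let $r_k$ be the residue at $u_-$. Write $g_k=g^{\rm pol}+g^{\rm hol}$,
where $g^{\rm pol}$ is the sum of the three polar parts, and let
$$\omega=\frac1{u-u_-}-\frac1{u-u_+}.$$
Since $\Tr\frac1{u-s}=\partial_u\log(v-v(s))$ for $s\ne0$, we have $\Tr\omega=0$.
The function $g^{\rm pol}-r_k\omega$ is holomorphic near $\cK\cup\cO_0$, hence
fixed by $\Pi$. Thus~\eqref{rec1} becomes
\begin{equation}\label{split}
f_k=r_k\omega-g^{\rm pol}-\Pi g^{\rm hol}.
\end{equation}
This shows that $\psi_k=f_k/\lambda$ has no pole other than $u_*$ and $u_+$, and
that $f_k+g_k-r_k\omega$ is holomorphic on $\cU$. In~\eqref{rec2}, the function
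$\omega$ creates a simple pole at $v=v_*$ in two terms. Their residues are
opposite, because $a(u_-)=a(u_+)$. Hence the coefficients of $\Phi_k$ are
holomorphic on $\cN$. By~\eqref{rec2} and the maximum principle, (i) will follow
once we know that $f_k$ and $g_k$ are $O(\eta^{\nu_k})$ far.

\smallskip\noindent\emph{The case $k=1$.}
Clearly $g_1=O(1)$ far. By Lemma~\ref{lem:local}, $S'-v'/(v-v_*)$ is analytic at
$z_c$, for $u\in\cU$. The only finite pole of $v'/(v-v_*)$ outside $\cO_0$ is
$u_+$. As $xa/u=e^{-(m+1)z(1+u)}$, formula~\eqref{f1} gives
$$f_1=-\frac1{2(u-u_*)}-\frac1{u-u_+}+f^{\rm reg}(z,u),$$
where $f^{\rm reg}$ is analytic for $z$ close to $z_c$ and $u\in\cU\cup\cO_0$.
This proves (i) and, with~\eqref{near1}, also (ii). Moreover,
$f_1(0)=\text{const}-\eta/m^2+O(\eta^2)$, which is (iii).

\smallskip\noindent\emph{The case $k\ge2$.}
To compare terms, give $\eps$ the value $\eta^5$. By~\eqref{E}, each term of
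$\eps^kR_k$ is, up to a bounded factor, a product of quantities from the
following table, in which $1\le l<k$. Their orders follow from the induction
hypothesis and~\eqref{near1}.
$$
\begin{array}{c|ccc}
&\eps,\text{ or a derivative of }\eps^l\Phi_l&\eps^r\theta^{r-1}\alpha\ \ (r\ge1)&
\eps^{r+l}\theta^r\psi_l\ \ (r\ge0)\\ \hline
\text{far}&O(\eta^5)&O(\eta^{5r})&O(\eta^{5r+5})\\
\text{near}&O(\eta^5)&O(\eta^{3r+2})&O(\eta^{3r+3})
\end{array}
$$
As $k\ge2$, a product that has a single factor is either
$\eps^k\theta^{k-1}\alpha$, or $\eps^k\theta^r\psi_{k-r}$ with $r\ge1$.

Far, every product is thus $O(\eta^{10})$, and $g_k=O(\eta^{10-5k})$. The function
$g^{\rm pol}$ is a Cauchy integral of $g_k$ along a fixed small circle around
$m$, and so obeys the same far bound. By the maximum principle
and~\eqref{cauchy}, $g^{\rm hol}$ and $\Pi g^{\rm hol}$ are $O(\eta^{10-5k})$ on
their whole domains.

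Near, every product is $O(\eta^8)$, apart from $\eps^k\psi_l\psi_{k-l}$ and
$\eps^k\theta\psi_{k-1}$. Therefore
$$R_k=\tfrac12D^2\Phi_0\sum_{l=1}^{k-1}\psi_l\psi_{k-l}
+\tfrac12\big(D^2\Phi_0+Y\big)\,\theta\psi_{k-1}+O(\eta^{8-5k}).$$
By~\eqref{near1}, \eqref{near2} and~\eqref{riccati}, this is
$\kappa b^2\eta^6\gamma^k(\rho_k+o(1))$. So, for $\xi$ away from $0$ and $\pm1$,
$$g_k=-\frac{\gamma^{k-1}}\eta\Big(\frac{\rho_k}{2(1-\xi^2)}+o(1)\Big),
\qquad\omega\sim\frac2{\eta(1-\xi^2)}.$$
Integrating around $\xi=-1$ gives $r_k=-\gamma^{k-1}(e_k/4+o(1))$.
Now~\eqref{split} yields
$$f_k=r_k\omega-g_k+O(\eta^{10-5k})
=\frac{\gamma^{k-1}}\eta\Big(\frac{\rho_k-e_k}{2(1-\xi^2)}+o(1)\Big).$$
Dividing by $\lambda$ proves (ii) away from $\xi=-1$. The maximum principle
extends it around this point, where $\psi_k$ has no pole.

Finally,~\eqref{split} gives $f_k=r_k\omega+O(\eta^{10-5k})$ far. There,
$\omega=O(\eta)$, and $\omega(0)\sim-2\eta/m^2$. This proves (i) and (iii).
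\end{proof}

\subsection{The moments}
\begin{proof}[Proof of Theorem~{\rm\ref{thm:law}}]
The series $G_k=[\eps^k]F_q(1)$ is the exponential generating function of
labelled intervals, weighted by $d(P,Q)^k/k!$. By~\eqref{psi},
$F_q(1)=q^{-1}\sigma(F_1e^\psi)|_{x=1}$. Thus $G_k$ is analytic on $\mathbb D$ by
Lemma~\ref{lem:cont}. It is the sum of $F_1(1)\psi_k|_{x=1}=e^Lf_k(0)$ and a
remainder. This remainder is analytic at $z_c$ when $k=1$. When $k\ge2$, it is
$O(\eta^{10-5k})$ by the far estimates above. Hence, up to an additive constant
when $k=1$,
$$G_k=\frac{e^{1/m}}{2m^2}\,(3M^3)^{k-1}\,\eta^{6-5k}\big(e_k+o(1)\big).$$

Now $Mz$ is Cayley's tree function of $Mt$. Its radius of convergence in $t$ is
$t_c=1/(eM)$, it is analytic in a $\Delta$-domain, and
$\tau\sim\sqrt{2(1-t/t_c)}$~\cite[Ch.~VI]{FS}. Its coefficients are positive, so
$|z|<z_c$ when $|t|\le t_c$ and $t\ne t_c$. A small enough $\Delta$-domain is
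therefore mapped into $|z|<z_c$, and into our sector when $t$ is close to $t_c$.
Moreover, $\eta\sim2^{1/4}\sqrt{3M}\,(1-t/t_c)^{1/4}$. The transfer
theorem~\cite[Ch.~VI]{FS} gives
$$[t^n]G_k=\frac{e^{1/m}}{2m^2}(3M^3)^{k-1}\big(2^{1/4}\sqrt{3M}\big)^{6-5k}
\,\frac{n^{(5k-10)/4}\,t_c^{-n}}{\Gamma((5k-6)/4)}\big(e_k+o(1)\big).$$
The number~\eqref{number}, divided by $n!$, is equivalent to
$e^{1/m}n^{-5/2}t_c^{-n}/(m^2\sqrt{2\pi})$. Taking the ratio, we find
$$\frac{\mathbb E(d_n^k)}{n^{5k/4}}\longrightarrow
\frac{18\sqrt\pi\;k!\,e_k}{\Gamma((5k-6)/4)}
\Big(\frac{\sqrt M}{2^{5/4}3^{3/2}}\Big)^k .$$

It remains to show that these limits determine a unique law. Fix $k$. For
$0\le l\le k$, let $N_l$ be the maximum of $|y_l|$ on the disc
$|\xi+1|\le\frac12-\frac l{4k}$. By~\eqref{riccati}, Cauchy's estimate and the
maximum principle,
$$\max(N_l,|e_l|)\le C\Big(kN_{l-1}+\sum_{i=1}^{l-1}N_iN_{l-i}\Big)$$
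for $l\ge1$, with an absolute constant $C$. The numbers $N_l/k^l$ are thus
dominated by the coefficients of a fixed algebraic series, and
$|e_k|^{1/k}=O(k)$. The $k$th root of the $k$th limiting moment is then
$O(k^{3/4})$, and Carleman's condition holds.
\end{proof}

\section{Trivariate coinvariant spaces}\label{sec:alg}
Let $\Delta_n=\dim\DR_{3,n}^{(m)}$. By the graded Nakayama lemma, this is the
minimal number of generators of the $\cI$-module $\cA^{m-1}$. As a non-zero ideal
of the polynomial ring, this module has rank $n!$. Hence $\Delta_n\ge n!$.

\subsection{The grading}
\begin{proof}[Proof of Theorem~{\rm\ref{thm:graded}}]
We may assume $n\ge2$. Let $n\mu>0$ be the average degree in $X$. By symmetry,
the average total degree is $3n\mu$. The space $\DR_{3,n}^{(m)}$ is a graded
subquotient of a polynomial ring in $3n$ variables. Its Hilbert series at
$s\in(0,1)$ is thus at most $(1-s)^{-3n}$. By convexity, it is at least
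$\Delta_ns^{3n\mu}$. The choice $s=\mu/(1+\mu)$ gives
$$(n/e)^{1/3}\le\Delta_n^{1/(3n)}\le(1+1/\mu)^\mu(1+\mu)\le e(1+\mu),$$
which is the announced bound. If (B) holds for $m$ and $n$, then
$n\mu=\mathbb E(d_n)$. This contradicts Theorem~\ref{thm:law} when $n$ is large.
\end{proof}

\subsection{The dimension}
Let $\cR=\cs[x,y,z]$ and $\fm=(x,y,z)$. An ideal of colength $n$ of $\cR$ is
\emph{smoothable} if it lies in the closure $\mathcal H$, in the Hilbert scheme,
of the set of ideals of $n$ distinct points. We use the known fact that every
ideal of $\cR$ whose quotient is finite-dimensional and Gorenstein is
smoothable~\cite{Kleppe,CN}. The link between alternants and $\mathcal H$
exploited in the next lemma is due to Haiman~\cite{Haiman2}.

\begin{Lemma}\label{lem:hilb}
If the smoothable ideals of colength $n$ supported at the origin form a set of
dimension at least $\delta$, then $\Delta_n\ge\binom{m+\delta}\delta$.
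\end{Lemma}

\begin{proof}
Let $\Alt\cong\bigwedge^n\cR$ be the space of alternants, and $\Alt^m$ the span of
products of $m$ of them. Projecting on the isotypic component of the $m$th power
of the sign shows that $\Alt^m/\cI_+\Alt^m$ embeds in $\DR_{3,n}^{(m)}$.

Give $\mathcal H$ its reduced structure. An alternant defines a section of the
line bundle with fibre $\bigwedge^n(\cR/I)$ at $I$. An invariant defines a
function on $\mathcal H$, through the Hilbert--Chow morphism. Over ideals of
distinct points, both constructions amount to evaluating polynomials at these
points. By density, they induce an $\cI$-linear map from $\Alt^m$ to the sections
of the $m$th power of the bundle.

Let $V\subset\mathcal H$ be the reduced locus of ideals supported at the origin.
The functions of $\cI_+$ vanish on $V$, and the sections given by $\Alt$ are the
Pl\"ucker coordinates of $V$ in the Grassmannian of quotients of $\cR/\fm^n$. So
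$\Alt^m/\cI_+\Alt^m$ maps onto the component of degree $m$ of the homogeneous
coordinate ring of $V$. This ring contains $\delta+1$ algebraically independent
linear forms.
\end{proof}

\begin{Lemma}\label{lem:super}
We have $\Delta_{n+n'}\ge\binom{n+n'}n\Delta_n\Delta_{n'}$. In particular,
$\Delta_n$ is non-decreasing in $n$.
\end{Lemma}

\begin{proof}
Take $p\ne0$ in $\cs^3$, and let $\mathbf p$ be the configuration made of $n$
copies of $0$ followed by $n'$ copies of $p$. In the local ring at $\mathbf p$, we
have $\cA_{n+n'}=\cA_n\cA_{n'}$, where the two factors refer to the two groups of
points. One inclusion is the Laplace expansion. For the other, choose $\phi\in\cR$
congruent to $1$ at $0$ and to $0$ at $p$, to a high order. The alternant of
$\phi f_1,\dots,\phi f_n,(1-\phi)g_1,\dots,(1-\phi)g_{n'}$ then agrees to this
order with the product of the alternants of the $f_i$'s and of the $g_j$'s. We
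conclude by Krull's intersection theorem.

The fibre of the $\cI$-module $\cA_{n+n'}^{m-1}$ at the orbit of $\mathbf p$ has
dimension at most $\Delta_{n+n'}$. It is the direct sum of its localizations at
the $\binom{n+n'}n$ points of the orbit. Each of them maps onto a translate of
$\DR_{3,n}^{(m)}\otimes\DR_{3,n'}^{(m)}$, because an invariant of $\Sn_{n+n'}$ is
an invariant of $\Sn_n\times\Sn_{n'}$.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{thm:dim}}]
Write $n=2\binom{k+3}3+r$. Consider the linear forms $\ell=\ell_0+\ell_1$ on $\cR$,
where $\ell_0$ is any form that vanishes on $\fm^{2k+2}$, and
$$\ell_1(g)=[s^{2k+1+r}]\ c_0(s)\,g\big(s,sc_1(s),sc_2(s)\big).$$
Here $c_0,c_1,c_2$ are polynomials of degree less than $r$, with $c_0(0)\ne0$; if
$r=0$ we take $\ell_1=0$. The values of $\ell$ on $x^{2k+2+i}$, $x^{2k+1+i}y$ and
$x^{2k+1+i}z$, for $0\le i<r$, determine $c_0,c_1,c_2$. Our family of forms thus
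has dimension $\binom{2k+4}3+3r=\delta+n$.

For $\ell\ne0$, the ideal $I_\ell=\{g:\ell(g\cR)=0\}$ is supported at the origin
and has a Gorenstein quotient. It is therefore smoothable. Its colength is the
dimension of $\cR\cdot\ell$, where $(g\cdot\ell)(f)=\ell(gf)$. The subspace
$\fm^{k+1}\cdot\ell$ has codimension at most $\binom{k+3}3$ in $\cR\cdot\ell$. It
lies in the span of the forms that vanish on $\fm^{k+1}$ and of the $r$ forms
$$g\mapsto[s^i]\,g\big(s,sc_1(s),sc_2(s)\big),\qquad k<i\le k+r.$$
The colength is thus at most $n$.

On a dense open subset of the family, the colength takes a constant value
$n'\le n$, and $\ell\mapsto I_\ell$ is a morphism. Its fibres have dimension at
most $n'$, as $\ell$ vanishes on $I_\ell$. Its image thus has dimension at least
$\delta$, and the two lemmas give
$\Delta_n\ge\Delta_{n'}\ge\binom{m+\delta}\delta$.

With $k=3$, we get $\delta=2n$ for all $n\ge40$, while~\eqref{number} has degree
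$2n-2$ in $m$. This proves the last claim for the finitely many $n<2100$. With
$k=4$, we get $\Delta_{70}/70!\ge c\,m^{150}$ for some constant $c\in(0,1)$. For
$n\ge2100$, Lemma~\ref{lem:super} then gives
$$\Delta_n/n!\ge(c\,m^{150})^{\lfloor n/70\rfloor}\ge(c\,m^{2.07})^n.$$
On the other hand, $2^n(m+1)^n(mn+1)^{n-2}/n!\le(8e\,m^2)^n$. It suffices to have
$c\,m^{0.07}\ge8e$.
\end{proof}

\section{Final comments}

\noindent{\bf Haiman's formula.} We have not decided whether
$\dim\DR_{3,n}^{(1)}=2^n(n+1)^{n-2}$ for all $n$. Theorem~\ref{thm:graded} only
shows that, should this hold, the distance cannot account for the grading.

\medskip
\noindent{\bf The first counterexample.} Theorem~\ref{thm:graded} gives no
explicit value of $n$. For $m=1$, the two leading terms that we compare cross
only around $n=10^9$. The first failure of (B) may of course occur much earlier,
and it would be interesting to locate it.

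\medskip
\noindent{\bf A Riccati equation.} With $y=\sum_{k\ge0}g^ky_k$ and $s=\xi^2$, the
recursion~\eqref{riccati} reads
$$y^2-2g\,\frac{dy}{ds}=s(1-s)^2+\sum_{k\ge1}e_kg^k .$$
This is the Riccati form of a Schr\"odinger equation with a cubic potential. Up
to normalization, the numbers $e_k$ are thus the perturbation coefficients of the
ground state of the cubic oscillator. We do not know a probabilistic explanation
of this fact.

\end{document}
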